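\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\LE}{\mathcal L}
\newcommand{\OP}{\mathcal O}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Linear extensions in subquadratic time per sample]
{Random linear extensions in subquadratic time per sample}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 06A07, 60J05, 68W20}

\begin{abstract}
We show that, after polynomial-time preprocessing, independent and almost
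uniform linear extensions of any poset of size $n$ can be generated in
expected time $n^{3/2+o(1)}$ each. The best previous bound, with or without
preprocessing, was $O(n^2\log n)$. For a dense poset, the new bound is smaller
than the number of cover relations that the output has to satisfy. For a poset
with $n^{1+o(1)}$ cover relations, it improves to the optimal $n^{1+o(1)}$.
The samples come from a Markov chain on linear extensions which is driven by a
billiard in the order polytope. We construct a sparse metric in which this
billiard forgets a typical starting point after $n^{1+o(1)}$ collisions. We
then use correlation inequalities to locate the collisions without reading the
whole Hasse diagram.
\end{abstract}

\maketitle

\section{Introduction}

Karzanov and Khachiyan~\cite{KK} showed that a random linear extension of a
poset $P$ of size $n$ can be obtained in polynomial time by swapping adjacent
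incomparable elements. Since exact counting is $\#P$-complete~\cite{BW},
sampling is the basic way to compute with linear extensions. Bubley and
Dyer~\cite{BD} and Wilson~\cite{Wil} reduced the number of swaps to
$O(n^3\log n)$, and Huber~\cite{Hub} obtained exactly uniform samples in the
same expected time.

Ayyer, Klee and Schilling~\cite{AKS} grouped the swaps into extended promotion
operators. They proved that one of the resulting chains has the uniform
stationary distribution for all values of its parameters, and suggested that
it might be a faster sampler. Ayyer, Schilling and Thi\'ery~\cite{AST} made a
precise conjecture in this direction, which Wang~\cite{Wang} recently proved.
His theorem gives a sampler using $O(n^2\log n)$ operations per sample, once
the order relation has been tabulated.

There are two obstacles to going below $n^2$. First, a random permutation has
order $n^2$ inversions, so no algorithm that performs adjacent swaps one at a
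time can do better. Second, $P$ may have order $n^2$ cover relations, and a
sampler that knows nothing about $P$ has to look for them. Indeed, $o(n^2)$
order queries do not distinguish an antichain from an antichain with one
random relation added. But in most applications one draws many samples from
the same poset, and then $P$ can be studied in advance.

In this paper, we overcome both obstacles in that setting. After
polynomial-time preprocessing, each sample costs
\[
 \min(m,\,n^{3/2})\cdot n^{o(1)}
\]
operations on real numbers, where $m$ is the number of cover relations of $P$
with a least and a greatest element adjoined (see Theorem~\ref{thm.main}).
Like the uniform promotion chain, our Markov chain has parameters that do not
affect its stationary distribution. They form a matrix $\Phi$. The chain
forgets a typical starting state in one step if $\Phi\Phi^T$ dominates the
covariance of the order polytope by a polylogarithmic factor (see
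Theorem~\ref{thm.mix}). We show that such a $\Phi$ can be chosen sparse and so
that collisions are rare (see Theorem~\ref{thm.factor}), which removes the
first obstacle. The second is removed by a data structure which lists the
cover relations that are about to fail (see Theorem~\ref{thm.detect}).

Several ingredients come from earlier work. Matthews~\cite{Mat} sampled linear
extensions through the order polytope. Our billiard combines the Gaussian
augmentation of Lee, Shen and Tian~\cite{LST} with the reflected harmonic
motion of Pakman and Paninski~\cite{PP}. Its analysis adapts an optimal
transport argument for kinetic dynamics which is due to Lu and was developed
for Hamiltonian Monte Carlo in~\cite{MW,MSWW}. The favorable sign at the walls
is the one exploited by Wang~\cite{Wang}. The construction of $\Phi$ uses
Eldan's stochastic localization~\cite{Eld,KL} and random partitions of metric
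spaces~\cite{CKR,FRT}, and it is modeled on randomized elimination for graph
Laplacians~\cite{KS}.

Section~\ref{sec.polytope} collects facts about the order polytope.
Section~\ref{sec.chain} defines the chain and states the main results, and
Section~\ref{sec.mix} proves that the chain mixes. The matrix $\Phi$ is built
in Section~\ref{sec.factor}, and the collisions are located in
Section~\ref{sec.detect}. Section~\ref{sec.outlook} lists what remains open,
and Appendix~\ref{sec.pre} describes the preprocessing.

\section{The order polytope}\label{sec.polytope}

\subsection{Definitions}
Let $P$ be a poset on $[n]$, and let $\LE(P)$ be its set of linear extensions,
written as words $\pi_1\cdots\pi_n$. We assume that $n$ is large and put
$L=\log n$. We write $a\lesssim b$ for $a\le L^{O(1)}b$. A quantity is
\textbf{negligible} if it is $O(n^{-k})$ for every fixed $k$, uniformly in
$P$. The symbol $\preceq$ denotes the order on symmetric matrices.

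The \textbf{order polytope} is
$\OP=\{x\in[0,1]^n \mid x_u\le x_v \text{ if } u<_Pv\}$. Its $m$ facets are
called \textbf{walls}. The \textbf{slack} $s_e(x)$ of a wall $e$ is $x_v-x_u$
for a cover relation $e=(u,v)$, it is $x_v$ for a minimal element $v$, and it
is $1-x_v$ for a maximal element $v$. Let $a_e=\nabla s_e$.

Let $X$ be uniform in $\OP$ and let $\Sigma=\Cov(X)$. Sorting the coordinates
of $X$ gives a uniform $\pi\in\LE(P)$. The sorted values are independent of
$\pi$ and are the order statistics of $n$ uniform points of
$[0,1]$~\cite{Sta}. Put $X_0=0$, and let $\sigma(u,v)$ be the standard
deviation of $X_u-X_v$. This is a metric on $\{0,\dots,n\}$. Given $\pi$, each
$|X_u-X_v|$ has a beta distribution with integer parameters summing to $n+1$.
Hence
\begin{equation}\label{eq.range}
 1/(4n)\le\sigma(u,v)\le1\qquad(u\ne v).
\end{equation}
Let $\sigma_v=\sigma(v,0)$, and let $\sigma_e$ be the standard deviation of
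$s_e(X)$.

\subsection{Positive correlations}
The FKG inequality~\cite{FKG,KR} says that increasing functions have
nonnegative covariance under any density $f$ with
$f(x\vee y)f(x\wedge y)\ge f(x)f(y)$. It applies to $X$, and it still applies
after the density is multiplied by functions of single coordinates. Write
\[
 F_v(s)=\PP(X_v\le s),\qquad T_v(s)=1-F_v(s),\qquad
 I_s=\{v\in[n]\mid X_v\le s\}.
\]

\begin{lem}\label{lem.level}
Let $0<s<1$.
\begin{enumerate}[(i)]
\item The numbers $c_s(u,u')=\Cov(\one_{X_u>s},\one_{X_{u'}>s})$ are
nonnegative, and $\sum_{u'}c_s(u,u')=s(1-s)F_u'(s)$.
\item If all elements of $A$ lie below $v$ in $P$, and $s'\ge s$, then
\[
 \PP(A\subseteq I_s)\ge \PP(A\subseteq I_{s'})\,F_v(s)/F_v(s').
\]
\end{enumerate}
\end{lem}

\begin{proof}
For a family $\mathcal B$ of subsets of $[n]$,
\[
 \PP(I_s\in\mathcal B)=\sum_k\binom nk s^k(1-s)^{n-k}\,
 \PP(\{\pi_1,\dots,\pi_k\}\in\mathcal B).
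\]
Therefore
$s(1-s)\frac{d}{ds}\PP(I_s\in\mathcal B)=\Cov(\one_{I_s\in\mathcal B},|I_s|)$.
Together with FKG, this gives (i). It also shows that the logarithmic
derivative of $\PP(A\subseteq I_s)$ is
\[
 \bigl(\E[\,|I_s|\mid A\subseteq I_s]-ns\bigr)/(s(1-s)).
\]
By FKG, this does not decrease if we condition further on the smaller event
$v\in I_s$. So $F_v(s)/\PP(A\subseteq I_s)$ is nondecreasing in $s$, which is
(ii).
\end{proof}

\subsection{Log-concavity}
We use the following standard facts; see~\cite{LV,KL}. Let $Z$ be a real
log-concave variable with standard deviation $\sigma$. Its density is at most
$1/\sigma$, its two tail functions are log-concave, and
$\PP(|Z-\E Z|>k\sigma)\le e^{1-k}$. If $Z\ge0$, then $\sigma\le\E Z$. If $Z$
has a log-concave density $e^{-W}$ on $\RR^q$, then
\begin{equation}\label{eq.entropy}
 \E W(Z)\le\inf W+q.
\end{equation}
For smooth $W$, the Brascamp--Lieb inequality~\cite{BL} gives
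$\Cov(Z)\preceq\E(\nabla^2W(Z))^{-1}$.

We also need one deep result. Let $Z$ be log-concave with identity covariance
in dimension at most $n+1$. Let $(\mathcal F_t)$ be the filtration of
$tZ+B_t$, where $B$ is an independent Brownian motion, and let
$A_t=\Cov(Z\mid\mathcal F_t)$. Then $A_t\preceq I/t$, and
\begin{equation}\label{eq.mart}
 Z-\E[Z\mid\mathcal F_s]=\int_s^\infty A_t\,d\widetilde B_t
\end{equation}
for an $(\mathcal F_t)$-Brownian motion $\widetilde B$~\cite{Eld,KL}.

\begin{thm}[see Klartag and Lehec~\cite{KL}]\label{thm.KL}
There is a universal $c>0$ such that $\PP(\|A_t\|>2)\le e^{-c/t}$ for
$0<t\le c/L^2$.
\end{thm}

We write $\mathcal I$ for mutual information.

\begin{lem}\label{lem.loc}
Let $Z$ be log-concave in dimension at most $n+1$, with covariance $\Sigma_Z$.
\begin{enumerate}[(i)]
\item If $Z$ has density $e^{-W}$ with $W$ smooth, then
$\frac12\Sigma_Z\preceq\E\bigl(L^{-3}\Sigma_Z^{-1}+\nabla^2W(Z)\bigr)^{-1}$.
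\item Let $U$ be any random variable. If $\Gamma$ is a Gaussian vector
independent of $(U,Z)$ and $\Cov(\Gamma)\succeq L^4\Sigma_Z$, then
$\mathcal I(U;Z+\Gamma)\le\frac12\mathcal I(U;Z)$ up to a negligible error.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $\Sigma_Z=I$. Put $t_0=L^{-3}$. Since
$\E(\tr A_t)^4\le\E|Z-\E Z|^8=O(n^4)$, Theorem~\ref{thm.KL} shows that
$\E[\tr(A_t^2)\one_{\|A_t\|>2}]$ is negligible for $t\le t_0$. Hence
$\E A_{t_0}=I-\int_0^{t_0}\E A_t^2\,dt\succeq I/2$. The potential of $Z$ given
$\mathcal F_{t_0}$ has Hessian $\nabla^2W+t_0I$, so Brascamp--Lieb gives (i).

For (ii), we truncate the martingale, as in~\cite{EL}. Let $Z_s$ be the
integral in~\eqref{eq.mart}, with $A_t$ replaced by zero whenever $t\le t_0$
and $\|A_t\|>2$. This is a negligible change in mean square. The quadratic
variation of $Z_s$ is at most $\kappa I$, where $\kappa=4t_0+1/t_0$. Thus
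$\E[e^{\lambda\cdot Z_s}\mid\mathcal F_s]\le e^{\kappa|\lambda|^2/2}$, and the
variational formula for relative entropy gives
\[
 \E\bigl|\E[Z_s\mid\mathcal F_s,U]\bigr|^2
 \le2\kappa\,\mathcal I(U;Z_s\mid\mathcal F_s)\le2\kappa\,\mathcal I(U;Z).
\]
Put $s_0=L^{-4}$. By data processing and Girsanov's theorem,
\[
 \mathcal I(U;Z+\Gamma)\le \mathcal I(U;\mathcal F_{s_0})
 =\frac12\int_0^{s_0}
 \E\bigl|\E[Z\mid\mathcal F_s,U]-\E[Z\mid\mathcal F_s]\bigr|^2ds.
\]
Up to a negligible error, this is at most $2\kappa s_0\,\mathcal I(U;Z)$, and
$2\kappa s_0\le1/2$.
\end{proof}

\section{The billiard Markov chain}\label{sec.chain}

\subsection{Definition of the chain}
Fix an $n\times N$ matrix $\Phi$ of rank $n$, with rows $\Phi_v$, and put
$b_e=\Phi^Ta_e$. A \textbf{flight} from $x\in\OP$ is the following move. Draw
independent standard Gaussian vectors $z,p\in\RR^N$, and an independent time
$\tau\in[0,4\pi]$ with density $\psi(t)=\frac1{2\pi}\sin^2(t/4)$. Follow
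\begin{equation}\label{eq.flow}
 \dot x=\Phi p,\qquad \dot z=p,\qquad \dot p=-z
\end{equation}
for time $\tau$. Whenever $x$ hits a wall $e$, reflect $p$ in the hyperplane
$b_e^\perp$. We call this a \textbf{collision}. The result of the flight is
the final value of $x$.

\begin{defn}
One step of the \textbf{billiard chain} from $\pi\in\LE(P)$ is as follows.
Assign $n$ sorted uniform points of $[0,1]$ to $x_{\pi_1},\dots,x_{\pi_n}$.
Perform $\lceil L^2\rceil$ flights, and return the linear extension $\pi'$
that sorts the resulting point.
\end{defn}

\begin{eg}
Let $\Phi=I$. Incomparable elements pass through each other, and comparable
elements exchange velocities when they meet. Promotion follows the same rule,
with only one element in motion. Adding the column $\one_S$ to $\Phi$ lets the
elements of $S$ also move as a block.
\end{eg}

\subsection{Main results}
We count operations on a real RAM. Arithmetic, comparisons, rounding to an
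$O(\log n)$-bit index, elementary functions, and draws of uniform or Gaussian
variables have unit cost.

\begin{thm}\label{thm.main}
Fix $\alpha>0$. There is a randomized algorithm which, given a poset $P$ of
size $n$, constructs in expected polynomial time a sampler with the following
properties.
\begin{enumerate}[(i)]
\item Its calls return independent, identically distributed elements of
$\LE(P)$. With probability at least $1-n^{-\alpha}$ over the construction,
their distribution is within $n^{-\alpha}$ of uniform in total variation.
\item The expected time of a call, averaged also over the construction, is at
most
\[
 \min(m,n^{3/2})\,\exp\bigl(O((\log n)^{2/3}\log\log n)\bigr).
\]
\end{enumerate}
\end{thm}

The sampler stores one uniform linear extension. Each call simulates one step
of the billiard chain from it. The next two theorems govern the choice of
$\Phi$.

\begin{thm}\label{thm.mix}
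The uniform distribution is stationary for the billiard chain. If
$\Phi\Phi^T\succeq L^4\Sigma$ and $\pi$ is uniform, then
$\mathcal I(\pi;\pi')$ is negligible.
\end{thm}

\begin{thm}\label{thm.factor}
There are a number $\Theta=\exp(O(L^{2/3}\log L))$ and a random matrix $\Phi$,
with at most $\Theta$ nonzero entries in each row, such that for all
$u,v\in[n]$
\[
 \Phi\Phi^T\succeq L^4\Sigma,\qquad
 \|\Phi_v\|_1\le\Theta\sigma_v,\qquad
 \E\|\Phi_u-\Phi_v\|_1\le\Theta\sigma(u,v).
\]
\end{thm}

\section{Properties of the billiard chain}\label{sec.mix}

\subsection{Stationary state}
The flow~\eqref{eq.flow} preserves volume and $|z|^2+|p|^2$. A reflection
preserves $|p|$ and reverses $\dot s_e=b_e\cdot p$, so it maps the incoming
flux at a wall to the outgoing flux. As for any billiard, almost every
trajectory meets only one wall at a time and has finitely many collisions in
bounded time. It follows that if $x$ is initially uniform, then at every time
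$x,z,p$ are independent, $x$ is uniform, and $z,p$ are standard Gaussian. This
proves the first assertion of Theorem~\ref{thm.mix}.

\subsection{Decay of entropy}
Let $\Omega\subset\RR^n$ be a bounded polytope, and let $\gamma_\Omega$ be the
standard Gaussian measure conditioned on $\Omega$. Let $(\zeta_t,p_t)$ follow
$\dot\zeta=p$, $\dot p=-\zeta$, with orthogonal reflection at the boundary of
$\Omega$. Assume that $p_0$ is standard Gaussian and independent of $\zeta_0$,
and let $\tau$ be as above.

\begin{lem}\label{lem.flight}
Let $H<\infty$ and $\bar H$ be the relative entropies of $\zeta_0$ and
$\zeta_\tau$ with respect to $\gamma_\Omega$. Then $\bar H\le\frac34H$.
\end{lem}

\begin{proof}
Relative to the invariant product measure, $(\zeta_t,p_t)$ has entropy $H$ for
each $t$, and $(\zeta_\tau,p_\tau)$ has entropy at most $H$. Put
$M=\E[p_\tau p_\tau^T\mid\zeta_\tau]$. The chain rule and the maximum entropy
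property of Gaussians give
\begin{equation}\label{eq.moments}
 \E\bigl|\E[p_t\mid\zeta_t]\bigr|^2\le2H,\qquad
 \E[\tr M-n-\log\det M]\le2(H-\bar H).
\end{equation}

Let $\phi$ be a smooth convex function with $\nabla\phi\in\Omega$ everywhere,
and put $g(\zeta)=\nabla\phi(\zeta)-\zeta$. On a facet, $g$ has nonnegative
inner product with the inward normal. Hence $p_t\cdot g(\zeta_t)$ can only
jump upwards. Integrating by parts against $\psi$, which vanishes at both
ends, we get
\begin{equation}\label{eq.virial}
\begin{split}
 \E\bigl[\tr((\nabla^2\phi-I)M)-\zeta_\tau\cdot g\bigr]
 &\le-\int\psi'(t)\,\E[p_t\cdot g(\zeta_t)]\,dt\\
 &\le\tfrac12\E|g|^2+H\int\frac{\psi'^2}{\psi}
 =\tfrac12\E|g|^2+\tfrac14H.
\end{split}
\end{equation}
Here $\nabla^2\phi$ and $g$ are evaluated at $\zeta_\tau$ unless indicated
otherwise, and the second line uses the first bound in~\eqref{eq.moments}.

Now let $\nabla\phi$ be the Brenier map from the law of $\zeta_\tau$ to
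$\gamma_\Omega$. We may take $\phi$ convex on $\RR^n$ with all subgradients in
$\Omega$. Then~\eqref{eq.virial} holds for the mollifications of $\phi$. By
Fatou's lemma it holds for $\phi$, with its almost everywhere defined Hessian.
McCann's change of variables formula~\cite{McC} gives
\[
 \bar H=\E\bigl[\log\det\nabla^2\phi-\zeta_\tau\cdot g-\tfrac12|g|^2\bigr].
\]
Moreover, $\tr(\nabla^2\phi\,M)\ge n+\log\det\nabla^2\phi+\log\det M$.
By~\eqref{eq.moments}, the left side of~\eqref{eq.virial} is therefore at
least $\bar H+\frac12\E|g|^2-2(H-\bar H)$. So $3\bar H\le\frac94H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.mix}]
Consider one flight, from $X$ to $X'$. The vector $Y=x-\Phi z$ is constant
during the flight. Put $Q=\Phi\Phi^T$. The matrix $Q^{-1/2}\Phi$ has
orthonormal rows, and its row space contains every $b_e$. Hence, given $Y$, the
pair $(Q^{-1/2}(x-Y),Q^{-1/2}\Phi p)$ follows the dynamics of
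Lemma~\ref{lem.flight} in $\Omega=Q^{-1/2}(\OP-Y)$. In these coordinates, both
$X$ and $X'$ have conditional law $\gamma_\Omega$ given $Y$. Applying the lemma
conditionally on $(\pi,Y)$, we obtain
\[
 \mathcal I(\pi;X')\le \mathcal I(\pi;Y)+\tfrac34\mathcal I(\pi;X\mid Y)
 =\tfrac14\mathcal I(\pi;Y)+\tfrac34\mathcal I(\pi;X).
\]
By Lemma~\ref{lem.loc}(ii), this is at most $\frac78\mathcal I(\pi;X)$ up to a
negligible error. The initial information is at most $\log n!$, and there are
$\lceil L^2\rceil$ flights.
\end{proof}

\section{Sparse factors of the covariance}\label{sec.factor}

In this section we prove Theorem~\ref{thm.factor}. Put $R=\exp(L^{1/3})$ and
$\Lambda=R^8$. Note that $R$ exceeds every fixed power of $L$.

A \textbf{$k$-factor at scale $D$} of a random vector $\xi$ is a matrix $\Psi$
with $\Cov(\xi)\preceq\Psi\Psi^T$, each of whose rows has at most $k$ nonzero
entries and $\ell_1$-norm at most $kD$. Sums of covariance matrices are handled
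by placing factors side by side. Sums of vectors are handled in the same way,
since $\Cov(\xi_1+\dots+\xi_j)\preceq j\sum_i\Cov(\xi_i)$.

For $n^{-2}\le D\le n/\Lambda$, a \textbf{system at scale $D$} is a family of
subsets of $\{0,\dots,n\}$, called \textbf{cells}, which have $\sigma$-diameter
at most $D$ and mutual distances at least $\Lambda D$. Each cell has a
distinguished \textbf{root}. Let $V$ be the union of the cells. For $v\in V$,
let $C(v)$ be its cell and $r(v)$ its root. The vector of the system is
$\xi=(X_v-X_{r(v)})_{v\in V}$. Our main task is to factor such vectors.

\subsection{Noisy observations}
Let $\widetilde X_v=X_v+nG_0$ for $0\le v\le n$, where $G_0$ is one independent
standard Gaussian. For $V\subseteq\{0,\dots,n\}$ and $\delta>0$, let
$Y=\widetilde X_V+\delta G$, where $G$ is an independent standard Gaussian
vector. The density of $Y$ is $e^{-W}$ with $W$ smooth and convex.
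Differentiating the convolution gives
\begin{equation}\label{eq.K}
 \delta\nabla W(Y)=\E[G\mid Y],\qquad
 \delta^2\nabla^2W=I-K,\qquad
 K=\delta^{-2}\Cov(\widetilde X_V\mid Y).
\end{equation}
By FKG, all conditional covariances of the coordinates of $\widetilde X$ are
nonnegative. The constraints on $\widetilde X$ involve only differences, so
integration by parts along $(1,\dots,1)$ gives
\[
 \sum_{u\in V}K(v,u)+n^{-2}\Cov(\widetilde X_v,\widetilde X_0\mid Y)=1.
\]
Thus $K$ is symmetric and substochastic for every value of $Y$. We write
$K(v,S)=\sum_{u\in S}K(v,u)$.

\begin{lem}\label{lem.far}
Let $n^{-2}\le\delta\le\beta\le n$. If $V$ consists of $q$ points at mutual
distances at least $\beta$, then
$\delta^2\,\E|\nabla W(Y)|^2=O(qL^2\delta/\beta)$.
\end{lem}

\begin{proof}
Put $\delta_1=\delta/\sqrt2$ and write $Y=Y_1+\delta_1G'$, where $Y_1$ is the
observation with noise $\delta_1$. Let $W_1$ be the potential of $Y_1$, and let
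$f=W_1-\min W_1$. Then $\E f(Y_1)\le q$ by~\eqref{eq.entropy}.

Take independent copies $y_j,y_j'$ of $Y_1$ for
$1\le j\le k=\lceil4\log_2n\rceil$, and put $d_j=y_j-y_j'$. By Markov's
inequality and the bound on log-concave densities, the following hold together
with positive probability.
\begin{itemize}
\item The average of $f$ over the $2k$ points is at most $4q$, and all
$|d_j|\le n^2$.
\item Each coordinate, and each difference of two coordinates, has absolute
value at least $\beta/4$ on some $d_j$.
\end{itemize}
Fix such points and let $\bar y$ be their average. Put $\lambda=1/(2kL)$ and
$\Gamma=\lambda\sum_jg_jd_j$, with independent standard Gaussians $g_j$. If all
$|g_j|\le L$, then $\bar y+\Gamma$ is a convex combination of the $2k$ points
with weights at most $1/k$, and so $f(\bar y+\Gamma)\le8q$. Since
$\nabla^2f\preceq\delta_1^{-2}I$, we have
$f(y+y')\le2f(y)+|y'|^2/\delta_1^2$. Truncating the $g_j$ at $\pm L$ therefore
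gives $\E f(\bar y+\Gamma)\le17q$.

Put $\beta'=\lambda\beta/6$. Each coordinate of $\Gamma$, and each difference
of two coordinates, has variance at least the corresponding one for $\beta'G'$.
By~\eqref{eq.K}, $\nabla^2f$ is a nonnegative combination of the matrices
$e_ve_v^T$ and $(e_u-e_v)(e_u-e_v)^T$. Gaussian interpolation, as in Slepian's
lemma, now gives $\E f(\bar y+\beta'G')\le17q$.

Define $s\in(0,1)$ by $s/(1-s)=\delta_1/\beta'$. Then
\[
 (1-s)Y+s\bar y=(1-s)Y_1+s(\bar y+\beta'G').
\]
The differential entropy $h$ of any vector $Z$ is at most $\E W_1(Z)$, with
equality for $Y_1$. By convexity,
\[
 h(Y)+q\log(1-s)\le(1-s)h(Y_1)+s(\min W_1+17q)\le h(Y_1)+17sq.
\]
So $h(Y)-h(Y_1)\le18q\delta_1/\beta'$. By de Bruijn's identity and the
monotonicity of Fisher information along the heat flow, the left side is at
least $\frac12\delta_1^2\,\E|\nabla W(Y)|^2$.
\end{proof}

\begin{lem}\label{lem.cells}
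Consider a system at scale $D$ whose cell sizes differ by at most a factor of
two, and let $\delta=RL^2D$. Then
$\E\sum_{v\in V}\bigl(1-K(v,C(v))\bigr)\le|V|/R$.
\end{lem}

\begin{proof}
For a cell $C$, put $g_C=\delta\sum_{v\in C}\partial_vW$. By~\eqref{eq.K} and
integration by parts,
\[
 \E\sum_{v\in C}(1-K(v,C))=\E g_C(Y)^2,\qquad \E g_C(Y)^4\le3|C|^2.
\]
Let $Z$ be the restriction of $Y$ to the roots, and put
$j_C=\E\bigl[\E[g_C(Y)\mid Z]^2\bigr]$. The inner expectation is $\delta$ times
the partial derivative of the potential of $Z$ in the coordinate $C$. By
Lemma~\ref{lem.far} with $\beta=\Lambda D$, the average of $j_C$ over the cells
is $O(L^4R^{-7})$.

We transfer this bound to $g_C$ by monotonicity. Let $\mathcal A$ be the set of
$y$ for which every $y_v-y_{r(v)}$ is within $L^2\delta$ of its mean. Then
$\PP(Y\notin\mathcal A)$ is negligible. Suppose that $y,y'\in\mathcal A$ have
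root coordinates $z$ and $z+4L^2\delta e_C$. Then $y'-y$ is at least
$2L^2\delta$ on $C$ and at most $2L^2\delta$ elsewhere. The partial derivatives
of $g_C$ are nonnegative on $C$, nonpositive elsewhere, and have nonnegative
sum. Hence $g_C(y)\le g_C(y')$.

Let $\mathcal G$ be the set of $z$ such that
\[
 \PP(Y\in\mathcal A\mid Z=z)\ge\tfrac12,\qquad
 \bigl|\E[g_C(Y)\one_{Y\in\mathcal A}\mid Z=z]\bigr|\le\tfrac1{2R}.
\]
Up to a negligible error, $\PP(Z\notin\mathcal G)\le16R^2j_C$. Translating $Z$
by $\pm4L^2\delta e_C$ changes its law by at most $2L^2\sqrt{j_C}$ in total
variation. If $Y\in\mathcal A$ and both translates of $Z$ lie in $\mathcal G$,
then averaging the comparison above over the other point gives
$|g_C(Y)|\le1/R$. Thus $\PP(|g_C(Y)|>1/R)$ is $O(R^2j_C+L^2\sqrt{j_C})$ up to a
negligible error, and its average over the cells is at most $R^{-3}$. By
Cauchy--Schwarz,
\[
 \sum_C\E g_C(Y)^2\le|V|\,(R^{-2}+4R^{-3/2})\le|V|/R. \qedhere
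\]
\end{proof}

\subsection{Factoring a system}

\begin{prop}\label{prop.system}
The vector of a system at scale $D$ has an $\exp(O(L^{2/3}\log L))$-factor at
scale $D$.
\end{prop}

\begin{proof}
Let $k(\ell)$ be the best parameter for systems with at most $\ell$ points
other than roots, so that $k(\ell)=0$ for $\ell<1$. It suffices to prove
\begin{equation}\label{eq.rec}
 k(\ell)\lesssim R^2+k(\ell/\sqrt R),
\end{equation}
since this recursion has depth $O(L^{2/3})$. Discard the cells of size one, so
that $|V|\le2\ell$. After splitting the system into $O(L)$ parts, we may assume
that Lemma~\ref{lem.cells} applies. Let $\delta=RL^2D$.

Draw $Y$, and mark each point of $V$ independently with probability $1/R$. Let
$V_0$ consist of the marked points and the roots. Call $v\notin V_0$
\textbf{attached} if $K(v,V_0\cap C(v))\ge R^{-2}$. In that case, choose
$\varphi(v)\in V_0\cap C(v)$ with probabilities proportional to $K(v,\cdot)$.
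Let $V'$ be the set of all points that are not attached, and put
$\varphi(v)=v$ on $V'$.

We first show that $V'$ is small. Outside a negligible event, every difference
$X_u-X_v$ within a cell has conditional standard deviation at most
$L^2D=\delta/R$ given $Y$. Then, writing $a^2=K(v,v)$, Cauchy--Schwarz gives
\[
 |K(v,u)-a^2|\le a/R\qquad(u\in C(v)).
\]
Suppose that $K(v,C(v))\ge1/2$. If $a\ge2/R$, then $K(v,r(v))\ge2R^{-2}$.
Otherwise $K(v,u)\le6R^{-2}$ throughout $C(v)$. By Chebyshev's inequality, the
marked points of $C(v)$ then carry mass at least $1/(4R)\ge2R^{-2}$, except
with probability $96/R$. By Lemma~\ref{lem.cells}, the expected number of $v$
with $K(v,C(v))<1/2$ is at most $2|V|/R$. So the expected number of points of
$V'$ other than roots is at most $200\ell/R$. Let $\mathcal S$ be the event
that there are at most $\ell/\sqrt R$ of them. It fails with probability at
most $200/\sqrt R$.

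Define matrices on $\RR^V$ by $(\Pi y)_v=y_{\varphi(v)}$,
$(\Delta y)_v=y_v-y_{r(v)}$ and $B=I-\Pi$. Since $\varphi$ preserves cells,
$\Delta=B+\Pi\Delta$. By the choice of $\varphi$,
\[
 \E[B^TB\mid Y]\preceq R^2\sum_{v,u}K(v,u)(e_v-e_u)(e_v-e_u)^T
 \preceq2R^2\delta^2\,\nabla^2W(Y).
\]
Let $\Sigma_Y=\Cov(Y)$ and
\[
 M=\bigl(L^{-3}\Sigma_Y^{-1}+B^TB/(2R^2\delta^2)\bigr)^{-1}.
\]
Lemma~\ref{lem.loc}(i) and the operator convexity of the inverse give
$\E M\succeq\Sigma_Y/2$. As $M\preceq L^3\Sigma_Y$, it follows that
$\E[M\one_{\mathcal S}]\succeq\Sigma_Y/3$. By the matrix Chernoff
bound~\cite{Tro}, the sum of $\lceil L^5\rceil$ independent copies of
$M\one_{\mathcal S}$ dominates $\Sigma_Y$, except with probability
$(n+1)e^{-\Omega(L^2)}$.

Now $\Delta\Sigma_Y\Delta^T=\Cov(\xi)+\delta^2\Delta\Delta^T$. So $\Cov(\xi)$
is dominated by a sum of at most $\lceil L^5\rceil$ matrices
$\Delta M\Delta^T$, for each of which $\mathcal S$ holds. Since
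$BMB^T\preceq2R^2\delta^2I$, each of them satisfies
\[
 \Delta M\Delta^T\preceq
 4R^2\delta^2I+2L^3\delta^2(\Pi\Delta)(\Pi\Delta)^T+2L^3\,\Pi\Cov(\xi)\Pi^T.
\]
The rows of $\Pi\Delta$ have at most two nonzero entries, equal to $\pm1$. The
coordinates of $\Pi\xi$ are copies of coordinates of the vector of the system
restricted to $V'$. This proves~\eqref{eq.rec}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.factor}}

\begin{lem}\label{lem.pairs}
Let $n^{-2}\le D\le4$. The vector of all differences $X_u-X_v$ with
$\sigma(u,v)\le D$ has an $\exp(O(L^{2/3}\log L))$-factor at scale $D$.
\end{lem}

\begin{proof}
Put $k=\lceil L^{1/3}\rceil$ and $r_i=(20\Lambda)^iD$. Both $r_k/D$ and
$(n+1)^{1/k}$ are $\exp(O(L^{2/3}))$. Given $0\le i<k$ and $j\ge1$, mark each
point with probability $2^{-j}$. Take as roots the marked points that have no
other marked point within distance $r_{i+1}-r_i$. The closed balls of radius
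$2r_i$ about the roots form a system at scale $4r_i$.

Let $\sigma(u,v)\le D$, and let $N_i$ be the number of points within distance
$r_i$ of $u$. There is an $i<k$ with $N_{i+1}\le(n+1)^{1/k}N_i$. Choose $j$
with $2N_{i+1}\le2^j<4N_{i+1}$. With probability at least
$\frac18(n+1)^{-1/k}$, exactly one point within $r_{i+1}$ of $u$ is marked,
and it lies within $r_i$ of $u$. Then $u$ and $v$ share a cell.

Repeat the experiment $\lceil L^2(n+1)^{1/k}\rceil$ times for each of the
$O(kL)$ relevant pairs $(i,j)$. Outside a negligible event, each of our
differences is then a difference of two coordinates of the vector of one of
the systems. Proposition~\ref{prop.system} completes the proof.
\end{proof}

For $0\le i\le i_0=\lceil\log_2(16n)\rceil$, choose a uniform radius in
$[2^{-i},2^{1-i}]$, and order $\{0,\dots,n\}$ at random with $0$ first. Let
$c_i(v)$ be the first point within this radius of $v$. By~\cite{CKR,FRT},
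\[
 \PP(c_i(u)\ne c_i(v))=O(L\,2^i\sigma(u,v)).
\]
(Placing $0$ first adds at most $2^i\sigma(u,v)$ to this probability.)
By~\eqref{eq.range}, $c_0(v)=0$ and $c_{i_0}(v)=v$. Hence
\[
 X_v=\sum_{i=1}^{i_0}\bigl(X_{c_i(v)}-X_{c_{i-1}(v)}\bigr).
\]
Let $\Psi_i$ be the factor from Lemma~\ref{lem.pairs} for $D=2^{3-i}$, with the
row of the pair $(0,0)$ set to zero. Let $\Phi_v$ be $L^2\sqrt{i_0}$ times the
concatenation, over $i$, of the rows $(c_i(v),c_{i-1}(v))$ of $\Psi_i$. Then
$\Phi\Phi^T\succeq L^4\Sigma$, and the rows are sparse as required.

The $i$th block of $\Phi_v$ has $\ell_1$-norm at most
$2^{-i}\exp(O(L^{2/3}\log L))$. It vanishes unless $2^{-i}<\sigma_v$. It
differs from the $i$th block of $\Phi_u$ with probability
$O(L2^i\sigma(u,v))$. Summing over $i$ gives the two bounds on norms. \qed

\section{Finding the collisions}\label{sec.detect}

With $\Phi$ as in Theorem~\ref{thm.factor}, a collision changes at most
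$2\Theta$ coordinates of $p$. It remains to decide which wall is hit next.

\subsection{Detectors}
For a cover relation $e=(u,v)$ and a set $J_e\subseteq\RR$ of heights, put
\[
 J_e^\varepsilon=\{x\in\OP\mid |x_u-y|\le\varepsilon\sigma_u \text{ and }
 |x_v-y|\le\varepsilon\sigma_v\text{ for some }y\in J_e\}.
\]

\begin{defn}
Let $1/(72\sqrt n)\le\varepsilon\le1$. A \textbf{detector} of resolution
$\varepsilon$ consists of a set $J_e$ for each cover relation $e$, together
with an algorithm. Each $J_e$ is a possibly empty union of $O(L)$ intervals.
Given $x\in\OP$, the algorithm outputs a list containing every $e$ with
$x\in J_e^{3\varepsilon}$. It may use tables of polynomial size, and its
expected time on input $X$ must be $\lesssim\varepsilon n^{3/2}$.
\end{defn}

In particular, every detector satisfies
\begin{equation}\label{eq.list}
 \sum_e\PP(X\in J_e^{3\varepsilon})\lesssim\varepsilon n^{3/2}.
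\end{equation}

\begin{thm}\label{thm.detect}
There are $O(L^2)$ detectors such that, for each cover relation $e$, their sets
$J_e$ cover $[0,1]$.
\end{thm}

\begin{proof}
Fix a power of two $\sigma\le1$. We construct $O(L)$ detectors for the cover
relations $(u,v)$ with $\sigma/2<\sigma_v\le\sigma$ and $\sigma_u\le\sigma$.
This suffices, by~\eqref{eq.range} and by passing to the dual poset.

\smallskip\noindent\textbf{Step 1: extreme heights.}
Let $\varepsilon=\min(1,1/(\sigma\sqrt n))$, and let $J_e$ be the set of $y$
with $T_u(y)\le\varepsilon$ or $F_v(y)\le\varepsilon$. If
$x\in J_e^{3\varepsilon}$, then $|x_u-x_v|\le6/\sqrt n$. By the bound on
densities, we also have $T_u(x_u)\le4\varepsilon$ or $F_v(x_v)\le4\varepsilon$.
The expected number of elements with one of these two properties is at most
$8\varepsilon n$. Sort the coordinates, and for each such element list all
elements within distance $6/\sqrt n$. The sorted values are uniform order
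statistics, so outside a negligible event each such list has length
$O(\sqrt n)$. This is a detector.

\smallskip\noindent\textbf{Step 2: a window for each remaining height.}
Now suppose that $T_u(y)$ and $F_v(y)$ both exceed
$1/(\sigma\sqrt n)\ge n^{-1/2}$. Let $w$ be the largest power of two such that
\begin{equation}\label{eq.flat}
 T_u(y-6w)\le2T_u(y+6w)\qquad\text{or}\qquad F_v(y+6w)\le2F_v(y-6w).
\end{equation}
Both inequalities fail for $w\ge1$. The second holds for $w\le1/(36\sqrt n)$,
because $F_v'\le2/\sigma$. Thus $1/(72\sqrt n)\le w<1$. Choose
$t\in w\mathbb Z$ with $|t-y|\le w/2$. Put $s=t+4w$ if the first inequality
in~\eqref{eq.flat} holds, and $s=t-4w$ otherwise. Then
\begin{align}
 T_u(t-4w)&\le2T_u(s), & T_u(s+w)&\ge\tfrac1{2\sqrt n}, &
 T_u(s+L^2w)&\le\tfrac1{4n}, \label{eq.U}\\
 F_v(t+4w)&\le2F_v(s), & F_v(s)&\ge\tfrac1{2\sqrt n}, &
 F_v(t+13w)&\ge2F_v(t-13w). \label{eq.V}
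\end{align}
The first two inequalities in each line follow from~\eqref{eq.flat} and
monotonicity. The third ones hold because both parts of~\eqref{eq.flat} fail
for $2w$. For $T_u$, this failure and log-concavity imply that $T_u$ at least
halves on every later interval of length $24w$.

We build one detector for each $w$ and each choice of sign in $s=t\pm4w$. Fix
these, and put $\varepsilon=\min(1,w/\sigma)$. Let $J_e$ be the union of the
intervals $[t-w/2,t+w/2]$ over those $t\in w\mathbb Z$ that
satisfy~\eqref{eq.U} and~\eqref{eq.V}. If $x\in J_e^{3\varepsilon}$, then $x_u$
and $x_v$ both lie in the window $W_t=[t-4w,t+4w]$ for one such $t$.

For a given $u$, the last two conditions in~\eqref{eq.U} allow only $O(L^2)$
values of $t$. For a given $v$, the last two conditions in~\eqref{eq.V} allow
only $O(L)$ values of $t$, because $F_v$ can double only $O(L)$ times above
$1/(2\sqrt n)$. The last condition also gives
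$F_v(s)\le F_v(t+13w)\le104w/\sigma$, and hence
\begin{equation}\label{eq.Fsmall}
 F_v(s+L^2w)=O(L^2\varepsilon).
\end{equation}

\smallskip\noindent\textbf{Step 3: few representatives.}
Fix $t$ and a power of two $\eta\le1$. Let $U$ be the set of $u$ that
satisfy~\eqref{eq.U} and $\eta/2<T_u(s)\le\eta$. Only the $O(L)$ values
$\eta\ge1/(2\sqrt n)$ occur. For $u\in U$, log-concavity gives
\[
 \frac{F_u'(s)}{T_u(s)}\le\frac1w\log\frac{T_u(s)}{T_u(s+w)}\le\frac Lw.
\]
By Lemma~\ref{lem.level}(i), the symmetric nonnegative matrix $c=c_s$ on $U$
has row sums at most $\Gamma=\eta L/w$.

Let $v$ satisfy~\eqref{eq.V}, and let $A$ be the set of its lower covers in
$U$. By~\eqref{eq.U}, we have $A\subseteq I_{s+L^2w}$ with probability at least
$1/2$. Lemma~\ref{lem.level}(ii) and~\eqref{eq.Fsmall} give
\begin{equation}\label{eq.void}
 \PP(A\subseteq I_s)\gtrsim F_v(s)/\varepsilon.
\end{equation}
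Go through $A$ in any order, and add $u$ to an initially empty set $S_v$
whenever $\sum_{u'\in S_v}c(u,u')<\eta\Gamma$. Let $Z$ be the number of
$u\in S_v$ with $X_u>s$. By construction,
\[
 \Var Z\le(\eta+2\eta\Gamma)|S_v|
 =\eta^2\Bigl(\frac1\eta+\frac{2L}w\Bigr)|S_v|\lesssim\eta^2\sqrt n\,|S_v|.
\]
On the other hand, $\Var Z\ge\PP(Z=0)(\eta|S_v|/2)^2$. By~\eqref{eq.void},
\begin{equation}\label{eq.reps}
 F_v(s)\,|S_v|\lesssim\varepsilon\sqrt n.
\end{equation}

\smallskip\noindent\textbf{Step 4: the algorithm.}
Give each $u\in U$ a set of \textbf{keys}, which does not depend on $v$. It
consists of $u$ itself and the results of $\lceil L^2/\eta\rceil$ independent
trials. Each trial returns $u'\in U$ with probability $c(u,u')/\Gamma$, and
otherwise returns nothing. For $u\in A\setminus S_v$, a trial lands in $S_v$
with probability at least $\eta$. Using also the symmetry of $c$ and a Chernoff
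bound, we see that outside a negligible event
\begin{itemize}
\item for every $v$, every $u\in A$ has a key in $S_v$;
\item every element is a key of only $O(L^2/\eta)$ elements.
\end{itemize}
Fix such keys for all $t$ and $\eta$.

On input $x$, each $u\in U$ with $x_u\in W_t$ is placed in the bucket
$(t,\eta,u')$ for each of its keys $u'$. Then each $v$ that
satisfies~\eqref{eq.V} and has $x_v\in W_t$ reads the buckets $(t,\eta,u')$
with $u'\in S_v$, and reports the pairs $(u,v)$ that it finds. Every $e$ with
$x\in J_e^{3\varepsilon}$ is reported.

Each coordinate lies in $O(1)$ windows. Since $\PP(X_u\in W_t)\le2\eta$,
filling the buckets takes expected time $O(L^2)$ for each pair $(u,t)$, and
$O(nL^4)$ in all. For any $u\in U$, comparable to $v$ or not, FKG gives
\[
 \PP(X_u\in W_t,\ X_v\in W_t)\le T_u(t-4w)\,F_v(t+4w)\le4\eta F_v(s).
\]
So reading takes expected time $O(L^2F_v(s)|S_v|)$ for each triple
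$(v,t,\eta)$. There are $O(nL^2)$ triples, and by~\eqref{eq.reps} the total is
$\lesssim\varepsilon n^{3/2}$.
\end{proof}

We also need to know that a reported wall is seldom much closer than the
resolution of its detector. Let $\mathcal E$ be the event that
$|X_v-\E X_v|\le L^2\sigma_v$ for all $v$. Its complement is negligible.

\begin{lem}\label{lem.density}
Restricted to the event $\mathcal E\cap\{X\in J_e^{2\varepsilon}\}$, the law of
$s_e(X)$ has density
$\lesssim\PP(X\in J_e^{3\varepsilon})/(\varepsilon\sigma_e)$.
\end{lem}

\begin{proof}
Let $e=(u,v)$, and work in the plane with the log-concave density $g$ of
$Z=(X_u,X_v)$. Let $Z'$ have the law of $Z$ conditioned on the event that
$g(Z)\ge e^{-8}\sup g$ and both coordinates are within four standard deviations
of their means. By~\eqref{eq.entropy}, this event has probability at least
$1/2$. So $s_e(Z')$ has density at most $2/\sigma_e$.

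Put $\kappa=\varepsilon/(2L^2)$. If $z$ comes from a point of
$\mathcal E\cap J_e^{2\varepsilon}$, then $z'=(1-\kappa)z+\kappa Z'$ satisfies
the condition defining $J_e^{3\varepsilon}$, and $g(z')\ge e^{-8}g(z)$. Let $H$
be the density of $s_e(X)$ restricted to $\{X\in J_e^{3\varepsilon}\}$.
Integrating along the line $s_e(z)=d$, we see that the density in question, at
$d$, is at most
\[
 \frac{e^8}{1-\kappa}\,\E H\bigl((1-\kappa)d+\kappa s_e(Z')\bigr)
 \le\frac{4e^8}{\kappa\sigma_e}\int H. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm.main}}
The preprocessing constructs $\Phi$ and the detectors, as explained in
Appendix~\ref{sec.pre}. We delete the zero columns of $\Phi$, so that
$N\le n\Theta$. The preprocessing also draws an independent, exactly uniform
$\pi$ by Huber's algorithm~\cite{Hub}. A call simulates one step of the
billiard chain from $\pi$. In some rare cases it \textbf{aborts} and returns
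$\pi$. All expectations below include the choice of $\pi$, so the flights are
stationary.

\smallskip\noindent\textbf{Collisions and speeds.}
Let $\rho_e$ be the density of $s_e(X)$ at $0$. The divergence theorem for the
field $x-\E X$ gives $\sum_e\rho_e\E s_e(X)=n$, and so
$\sum_e\rho_e\sigma_e\le n$. Collisions with $e$ occur at rate
$\frac12\rho_e\E|b_e\cdot p|\le\rho_e|b_e|$. Since
$\E\|b_e\|_1\le\Theta\sigma_e$, a flight has $O(\Theta n)$ collisions in
expectation.

We store each $z_j$ as a sinusoid, which changes only at collisions. Since
$x(t)=x(0)+\Phi(z(t)-z(0))$, evaluating a coordinate of $x$ or performing a
collision costs $O(\Theta)$. We abort if some $z_j^2+p_j^2$ exceeds $L^2$,
initially or after a collision. At collisions with $e$, the Gaussian law of
$(z,p)$ is merely weighted by $|b_e\cdot p|$, so this has negligible
probability. Until an abort,
\[
 |\dot x_v|\le L\Theta\sigma_v,\qquad |\dot s_e|\le\beta_e:=L\|b_e\|_1.
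\]

\smallskip\noindent\textbf{Watching a wall.}
Put $\omega=n^{-2\alpha-5}$. To watch a wall $e$, we check its slack. If
$s_e>2\omega\beta_e$, we schedule the next check after time $s_e/(2\beta_e)$,
using a priority queue. Otherwise $e$ is \textbf{critical} for time $\omega$
and is then checked again. A watched wall can be hit only while it is critical.
During that time we compute its collisions exactly, as $s_e$ is a constant plus
a sinusoid. We abort if two distinct walls are critical together.

In the latter case, both slacks were at most $4\omega\max_e\beta_e$ at the
preceding multiple of $\omega$. Then two of the $n+1$ spacings of the sorted
coordinates were this small. Since $\beta_e\le2L\Theta$, a union bound over the
multiples of $\omega$ shows that the probability of this is
$\lesssim\omega n^4\Theta^2$.

Between two consecutive checks at time distance $d$, we have
$\max(\omega,s_e/\beta_e)\le3d$. Hence the number of checks during a watch is
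at most
\begin{equation}\label{eq.checks}
 1+3\int\frac{dt}{\max(\omega,\,s_e(x(t))/\beta_e)}.
\end{equation}
The density of $s_e(X)$ is at most $1/\sigma_e$, and
$\beta_e\ge\sigma_e\ge1/(4n)$. So watching $e$ for a whole flight takes
$\lesssim\E\beta_e/\sigma_e\lesssim\Theta$ checks in expectation. If
$m\le n^{3/2}$, we watch all walls throughout, at a cost $\lesssim\Theta^2m$.

\smallskip\noindent\textbf{Using the detectors.}
If $m>n^{3/2}$, we watch throughout only the walls of the minimal and maximal
elements, of which there are at most $2n$. We run each detector at all
multiples of $\varepsilon/(L\Theta)$, where $\varepsilon$ is its resolution.
From its list we keep the cover relations $e$ with $x\in J_e^\varepsilon$, and
we watch them until its next run. Here $J_e$ is read from a table indexed by
pairs of elements.

No collision is missed. Indeed, if $e$ is hit at height $y$, then $y\in J_e$
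for some detector. By the bound on speeds, $x\in J_e^\varepsilon$ at the
preceding run of that detector.

A run, including the evaluation of $x$, has expected cost
$\lesssim n\Theta+\varepsilon n^{3/2}$. Since
$\varepsilon\ge1/(72\sqrt n)$, all runs together cost
$\lesssim\Theta^2n^{3/2}$. By~\eqref{eq.list}, they start
$\lesssim\Theta n^{3/2}$ watches in expectation. While $e$ is being watched,
$x\in J_e^{2\varepsilon}$. By Lemma~\ref{lem.density} and~\eqref{eq.list}, the
expected sum of the integrals in~\eqref{eq.checks} for one detector is, up to a
negligible error,
\[
 \lesssim\sum_e\frac{\E\beta_e}{\varepsilon\sigma_e}\,
 \PP(X\in J_e^{3\varepsilon})\lesssim\Theta n^{3/2}.
\]
Thus a call takes expected time $\lesssim\Theta^2\min(m,n^{3/2})$. We also
abort after $n^{2\alpha+3}$ operations, which by Markov's inequality has
probability $O(n^{-2\alpha-1})$. With this cap, the negligible event that the
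preprocessing fails does not affect the expected time. This proves (ii).

Calls use fresh randomness, so they are independent and identically distributed
given the preprocessing. By Theorem~\ref{thm.mix}, Pinsker's inequality and the
bounds on aborting, the expected distance of their law from uniform is at most
$n^{-2\alpha}$. Markov's inequality gives (i). \qed

\section{Outlook}\label{sec.outlook}

Our results do not speed up the first sample. The preprocessing takes
polynomial time of a degree that we have not tried to control, and
Theorem~\ref{thm.mix} concerns typical starting states. It remains open whether
a single linear extension can be drawn in total time $m^{1+o(1)}$.

The exponent $3/2$ comes entirely from finding the collisions, since there are
only $n^{1+o(1)}$ of them for every poset. We do not know whether $n^{1+o(1)}$
time per sample is possible for dense Hasse diagrams. It would also be useful
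to replace $\Theta$ by a power of $\log n$, and to analyze the sampler in
finite precision.

\appendix
\section{The preprocessing}\label{sec.pre}

The proofs of Theorems~\ref{thm.factor} and~\ref{thm.detect} are randomized
constructions with polynomially many steps, each of which fails with negligible
probability. They use the law of $X$ in only three ways. In each case, estimates
from polynomially many samples suffice, again with negligible failure
probability. Exact samples of $X$, and hence of $Y$, are available
from~\cite{Hub}.

\begin{enumerate}
\item \emph{The metric $\sigma$.} The empirical standard deviations of the
differences form a metric within a factor $1.01$ of $\sigma$, and we use this
metric instead. The ratio $20\Lambda$ in Lemma~\ref{lem.pairs} leaves enough
room for the cells to form a system with respect to $\sigma$. Elsewhere only
absolute constants change.

\item \emph{The matrix $K$ at a sampled $Y$.} The conditional law of
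$\widetilde X$ is an explicit Gaussian density restricted to an explicit
polyhedron, and all of its scales are polynomially bounded. It can be sampled
in polynomial time~\cite{LV}. So we can compute $\widehat K$ with
$0\le\widehat K\le K\le\widehat K+n^{-10}$ entrywise, and define $\varphi$ from
$\widehat K$. The bound on $\E[B^TB\mid Y]$ persists because $\widehat K\le K$.
The bound on $|V'|$ persists because we found mass $2R^{-2}$ where only
$R^{-2}$ is required.

\item \emph{The functions $F_v$ and the covariances $c_s$.} These are needed on
a grid of polynomial size, and we estimate them to within $n^{-10}$. For $c_s$
we use a symmetric, nonnegative lower estimate. The resulting error in a row
sum is much smaller than the threshold $\eta\Gamma\ge1/(4n)$. We test the
conditions of Step~1, \eqref{eq.U} and~\eqref{eq.V} with a relative tolerance
of $1\%$. Everything that satisfies them passes the test, and everything that
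passes satisfies them to within $3\%$. This changes only implied constants.
\end{enumerate}

\end{document}
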